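\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathfrak H}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}{\Large\bf
Complete chaos decompositions and currents\\ for infinite free Bose and Fermi gases at positive temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Lytvynov identified the cyclic subspace of the particle density of an infinite free gas with the $L^2$-space of a boson or fermion point process. We show that, at positive temperature, the currents never preserve this subspace. We then extend the identification to the whole space generated from the vacuum by the gauge invariant observables. That space becomes the $L^2$-space of a point process with two types of points, and the currents act on it with a scalar cocycle. For an exponentially decaying momentum distribution, it suffices that the pair function of the vacuum have $L^1$-norm at most one. This constant is optimal. The result covers the ideal Bose gas in every dimension, at every positive temperature and every density, including the condensed phase. It covers the ideal Fermi gas at activity $z\le1$ in every dimension and, by a second argument, at every activity in dimensions one and two.
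\end{abstract}

\section{Introduction: cyclicity of the vacuum; currents on configuration spaces}

Let $\psi(x)$, $x\in\R^d$, be a field satisfying the canonical commutation or anticommutation relations (CCR or CAR). Its particle density and current are
\begin{equation}\label{rhoJ}
\rho(x)=\psi^*(x)\psi(x),\qquad J(x)=(2i)^{-1}\big(\psi^*(x)\nabla\psi(x)-(\nabla\psi^*(x))\psi(x)\big).
\end{equation}
The smeared densities $\rho(f)$ commute, and the smeared currents $J(v)$ generate an action of the diffeomorphisms of $\R^d$. If the vacuum $\Omega$ is cyclic for the densities, the theory can be written in classical terms. The Hilbert space is then an $L^2$-space over the set $\Gamma$ of locally finite configurations in $\R^d$, and diffeomorphisms act by moving points. This is what happens for the free Bose gas at zero temperature \cite{GGPS}. There the measure is Poisson, and the isomorphism between its $L^2$-space and the Fock space is the Poisson chaos decomposition.

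Lytvynov \cite{L} considered the Araki--Woods and Araki--Wyss representations \cite{AWo,AWy} of a free gas with momentum distribution $\hat k$. Both act in a Fock space $\F$ over $L^2(\R^d)\oplus L^2(\R^d)$. His main result \cite[Theorems 3.1--3.3]{L} is a unitary operator
\begin{equation}\label{old}
\HH\longrightarrow L^2(\Gamma,\mu)
\end{equation}
that diagonalizes the densities. Here $\mu$ is a boson or fermion (permanental or determinantal) process, and $\HH$ is the cyclic subspace of $\Omega$ for the densities. He left open whether the currents can be realized on this space. For fermions he asked specifically whether $\HH$ is invariant under the currents, and whether it equals the neutral subspace $\F_0$, on which the two Fock particle numbers agree \cite[Remarks 3.3 and 3.1]{L}.

The isomorphism \eqref{old} has since been extended to general Hermitian kernels \cite{LM}, to hafnian processes \cite{AL1} and to $J$-Hermitian determinantal processes \cite{AL2}; see the survey \cite{L2}. In these results, too, the unitary operator is defined only on the cyclic subspace. On ordered countable sets, Olshanski \cite{O} realized certain pure quasi-free representations of the gauge invariant CAR algebra on the $L^2$-space of a determinantal measure. Quasi-invariance of determinantal and permanental processes under diffeomorphisms is studied in \cite{CD,Bu}.

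The aim of this paper is to extend \eqref{old}, at positive temperature, to a space that does carry the currents. Besides $\psi_1=\psi$, the Fock space contains a second field $\psi_2$, which commutes or anticommutes with $\psi_1$. We diagonalize the two densities together. The relevant parameter is the \emph{pair function} $\zeta$. This is the convolution kernel with symbol $(\hat k/(1+\sigma\hat k))^{1/2}$, where $\sigma=1$ for bosons and $\sigma=-1$ for fermions. For the ideal gas of unit mass, inverse temperature $\beta$ and activity $z$,
\begin{equation}\label{ideal}
\hat k(\lambda)=\frac{ze^{-\beta|\lambda|^2/2}}{1-\sigma ze^{-\beta|\lambda|^2/2}},
\end{equation}
and $\zeta$ is $\sqrt z$ times a Gaussian probability density.

In Section 2, we describe the two fields and the joint distribution $\nu$ of their densities. That material is essentially known. In Section 3, we prove the following results.

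1) Let $\hat k$ have an exponential moment and let $\|\zeta\|_{L^1}\le1$. Then the two densities have simple joint spectrum in $\F$, and \eqref{old} extends to a unitary operator from $\F_0$ onto $L^2(\Gamma\times\Gamma,\nu)$. If there is a condensate, the unitary operator is defined on all of $\F$. For fermions with $d\le2$, a smoothness condition can replace the bound on $\zeta$ (Theorem \ref{main}).

2) The space $\HH$ is not invariant under the group generated by any nonzero current. In the situation of 1), the currents act on $L^2(\Gamma\times\Gamma,\nu)$ with a scalar cocycle, which is trivial for the ideal Bose gas (Theorem \ref{currents}).

3) For every $d$ and every $\eps>0$, there is a Bose gas with $\|\zeta\|_{L^1}<1+\eps$ for which both conclusions of 1) fail (Theorem \ref{sharp}).

The main step is a contraction estimate for a quantity that measures how far two vectors are from being parallel in the fibres of the spectral decomposition. The estimate is modelled on the Kirkwood--Salsburg equations and on the expansion of matching polynomials along alternating paths \cite{HL}. A similar threshold occurs in the planted matching problem \cite{DWXY}. For fermions with $d\le2$ we use two known ideas instead. One is the variance argument of Ghosh and Peres \cite{GP}, applied to two types of points as in \cite{BQ}. The other is the stability of determinantal structure under conditioning \cite{BQS}. The example in 3) rests on the fact that particle counts reveal relative phases of condensates \cite{JY}.

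The ideal Bose gas is thus settled at all positive temperatures. We do not settle the ideal Fermi gas with $d\ge3$ and $z>1$; the non-rigorous analysis of insulators in \cite{Sa} suggests that 1) fails there for large $z$. Zero temperature is not treated.

\section{Infinite free gases at positive temperature and their second field}

Let $H$ be the complex space $L^2(\R^d)$. Scalar products are antilinear in the first variable. Let $\F$ be the Fock space over $H\oplus H$, symmetric if $\sigma=1$ and antisymmetric if $\sigma=-1$, with vacuum $\Omega$. We write $a_i$, $a_i^*$, $N_i$ for the annihilation, creation and number operators of the $i$th copy of $H$. A vector is \emph{finite} if only finitely many of its components are nonzero.

Throughout, we assume the positive temperature condition
\begin{equation}\label{standing}
\hat k\in L^1(\R^d),\qquad \hat k>0\ \text{ and }\ 1+\sigma\hat k>0\quad\text{a.e.}
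\end{equation}
In the bosonic case $\hat k$ may be unbounded. We also fix a condensate amplitude $\alpha\ge0$, with $\alpha=0$ for fermions.

By the kernel of a symbol $m$ we mean $(2\pi)^{-d}\int m(\lambda)e^{i\lambda\cdot x}d\lambda$. Let $\kappa$, $\kappa_1$, $\eta$, $\zeta$ be the kernels of
$$\hat k,\qquad \hat k^{1/2},\qquad \big(\hat k(1+\sigma\hat k)\big)^{1/2},\qquad \big(\hat k/(1+\sigma\hat k)\big)^{1/2}.$$
We use $\zeta$ only when it is an integrable function, and for fermions only when $\|\zeta\|_1\le1$. Its symbol is then at most $(2\hat k)^{1/2}$, so $\zeta\in L^2$.

Let $K_1$ and $K_2$ be the Fourier multipliers with symbols $\hat k^{1/2}$ and $(1+\sigma\hat k)^{1/2}$. For $f\in L^1\cap L^2$ define, on finite vectors,
\begin{equation}\label{fields}
\begin{aligned}
\psi_1(f)&=a_2(K_2f)+a_1^*\big(\overline{K_1f}\big)+\alpha{\textstyle\int}\bar f,\\
\psi_2(f)&=a_1\big(\overline{K_2\bar f}\big)+\sigma a_2^*(K_1\bar f)+\alpha{\textstyle\int}\bar f .
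\end{aligned}
\end{equation}
For $\alpha=0$, $\psi_1$ is the field of \cite{L}. Put $X=\R^d\times\{1,2\}$, with Lebesgue measure on each sheet, and $c(f)=\psi_1(f(\cdot,1))+\psi_2(f(\cdot,2))$. A direct computation gives the CCR, respectively the CAR, over $X$:
\begin{equation}\label{ccr}
c(f)c(g)=\sigma c(g)c(f),\qquad c(f)c^*(g)-\sigma c^*(g)c(f)=(f,g).
\end{equation}

Set $\|f\|_\kappa^2=\|f\|_2^2+\iint|f(x)f(y)\kappa(x-y)|\,dx\,dy$. If $\Phi$ has at most $n$ particles, then
\begin{equation}\label{bound}
\big\|\big(\psi_i^*(f)-\alpha{\textstyle\int} f\big)\Phi\big\|\le2\sqrt{n+1}\,\|f\|_\kappa\|\Phi\|,
\end{equation}
and the adjoint operator satisfies the same bound. The function $\kappa$ is bounded and tends to zero at infinity. Hence, uniformly over Borel sets $B$ of finite measure,
\begin{equation}\label{spread}
\big\|\,|B|^{-1}\mathbf 1_B\big\|_\kappa\to0\qquad\text{as }|B|\to\infty .
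\end{equation}

A \emph{test function} is a square integrable function with bounded support. A \emph{monomial of degree $n\ge0$} is a vector $c(f_1)\cdots c(f_n)\Omega$, where the $f_j$ are test functions. Let $Q=N_2-N_1$, and put
$$\F_0=\ker Q\quad\text{if }\alpha=0,\qquad \F_0=\F\quad\text{if }\alpha>0.$$

\begin{lem}\label{dense}
The monomials are total in $\F$, and $\Omega$ is cyclic for each of the two fields. The vectors
\begin{equation}\label{neutral}
\psi_1^*(f_1)\psi_1(g_1)\cdots\psi_1^*(f_n)\psi_1(g_n)\Omega,\qquad n\ge0,
\end{equation}
where $f_j,g_j$ are test functions, are total in $\F_0$.
\end{lem}

\begin{proof}
By \eqref{standing}, both $K_1$ and $K_2$ map the test functions onto a dense subspace of $H$. The highest component of a product of fields applied to $\Omega$ is the product of their creation parts applied to $\Omega$. Induction on the number of particles therefore proves the first sentence. It also proves the second one when $\alpha=0$, since all components of \eqref{neutral} then lie in $\ker Q$.

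Let $\alpha>0$ and $g=|B|^{-1}\mathbf 1_B$, where $B$ is a growing ball. By \eqref{bound} and \eqref{spread}, $\psi_1(g)$ and $\psi_1^*(g)$ tend to $\alpha$, uniformly on unit vectors with a bounded number of particles. By inserting such factors, we obtain every product of the operators $\psi_1,\psi_1^*$ applied to $\Omega$ as a limit of multiples of the vectors \eqref{neutral}.
\end{proof}

On monomials, annihilation at a point is well defined. For $x\in\R^d$ put
$$\Omega_{(x,1)}=a_1^*\big(\overline{\kappa_1(\cdot-x)}\big)\Omega+\alpha\Omega,\qquad
\Omega_{(x,2)}=\sigma a_2^*\big(\kappa_1(\cdot-x)\big)\Omega+\alpha\Omega.$$
For $\Phi=c(f_1)\cdots c(f_n)\Omega$ and $w\in X$, put $c(w)\Phi=\sigma^nc(f_1)\cdots c(f_n)\Omega_w$. This is a bounded continuous function of $w$, and $c(f)\Phi=\int\bar f(w)c(w)\Phi\,dw$.

Let $\Lambda\subset\R^d$ be a bounded Borel set and $X_\Lambda=\Lambda\times\{1,2\}$. We use the following standard criterion \cite[Theorem 5.2.14]{BR}. A representation of the CAR, or a regular representation of the CCR, is a multiple of the Fock representation if its number form is finite on a dense set. For the fields over $X_\Lambda$, the number form of a monomial is $\int_{X_\Lambda}\|c(w)\Phi\|^2dw<\infty$. Hence
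\begin{equation}\label{split}
\F=\F_\Lambda\otimes\K_\Lambda,
\end{equation}
where $\F_\Lambda$ is the Fock space over $L^2(X_\Lambda)$, and these fields act on the first factor in the usual way.

Multiplication by functions of the particle positions in $\F_\Lambda$ defines projection-valued measures that are consistent as $\Lambda$ grows. By Kolmogorov's theorem they extend to a projection-valued measure $E$ on $\Gamma\times\Gamma$, the space of configurations $\gamma=(\gamma_1,\gamma_2)$ in $X$. We identify a function $F(\gamma)$ with the operator $\int F\,dE$. The two particle densities are
$$\rho_i(f)=\langle\gamma_i,f\rangle=\sum_{x\in\gamma_i}f(x),\qquad f\in C_0^\infty(\R^d;\R),$$
and their joint distribution in the vacuum is $\nu=(\Omega,E(\cdot)\Omega)$. Let $\HH$ be the closed span of the vectors $F(\gamma_1)\Omega$ with $F$ bounded.

Suppose that $\hat k$ is bounded and $\alpha=0$. Finite vectors with Schwartz components then lie in the domain of $\rho_1(f)$, and its form on them is $\int f(x)\|\psi_1(x)\Phi\|^2dx$. This form defines $\rho(f)$ in \cite{L}, where finite vectors are shown to be analytic for it. So $\rho_1(f)$ is the particle density of \cite{L}, and $\HH$ is the space in \eqref{old}.

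The correlation functions of $\nu$ are the normally ordered vacuum expectations of the densities. For $\alpha=0$, Wick's rule shows that the $n$th one, at the points $(x_p,i_p)$, is the permanent ($\sigma=1$) or determinant ($\sigma=-1$) of
\begin{equation}\label{kernel}
\big(\mathbb K_{i_pi_q}(x_p-x_q)\big)_{p,q=1}^n,\qquad \mathbb K=\begin{pmatrix}\kappa&\eta\\ \sigma\eta&\kappa\end{pmatrix};
\end{equation}
compare \cite{AL1,AL2}. The first marginal of $\nu$ is then the boson or fermion process $\mu$.

We will compute in the following \emph{local model}. Functions of the configuration outside $X_\Lambda$ commute with the fields over $X_\Lambda$, so they act on $\K_\Lambda$. Diagonalizing them gives $\K_\Lambda=\int^\oplus\K_\xi\,\tau(d\xi)$ with nonzero fibres, where $\xi$ runs over the outside configurations. A vector $\Phi$ is then a sequence of functions $\Phi_n(u;\xi)\in\K_\xi$, symmetric or antisymmetric in $u\in X_\Lambda^n$. For $f$ supported in $X_\Lambda$ and a.e.\ $w\in X_\Lambda$,
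\begin{equation}\label{local}
\begin{aligned}
(c^*(f)\Phi)_n(u;\xi)&=n^{-1/2}\sum_{j=1}^n\sigma^{j-1}f(u_j)\Phi_{n-1}(u\setminus u_j;\xi),\\
(c(w)\Phi)_{n-1}(u;\xi)&=n^{1/2}\Phi_n(w,u;\xi).
\end{aligned}
\end{equation}

Let $\varphi$ be a diffeomorphism of $\R^d$ with compact support in $\Lambda$. Consider the unitary operator on $L^2(X_\Lambda)$ that equals $h\mapsto(h\circ\varphi)|\det D\varphi|^{1/2}$ on the first sheet and the identity on the second. Its second quantization, acting on the first factor of \eqref{split}, is a unitary operator $\V(\varphi)$ that does not depend on $\Lambda$. If $\varphi_t$ is the flow of a smooth compactly supported vector field $v$, the generator of $\V(\varphi_t)$ is the second quantization of $-i(v\cdot\nabla+\frac12\operatorname{div}v)$. This is the current $J(v)$ of \eqref{rhoJ}. With $\varphi\gamma=(\varphi(\gamma_1),\gamma_2)$, we have
\begin{equation}\label{cov}
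\V(\varphi)F(\gamma)\V(\varphi)^{-1}=F(\varphi\gamma).
\end{equation}

Finally, let $\alpha=0$ and $Q_\Lambda=|\gamma_1\cap\Lambda|-|\gamma_2\cap\Lambda|$. Conjugation by $e^{itQ}$ and by $e^{itQ_\Lambda}$ has the same effect on the fields over $X_\Lambda$. Therefore, in \eqref{split},
\begin{equation}\label{charge}
e^{itQ}=e^{itQ_\Lambda}\otimes W_t
\end{equation}
for some unitary $W_t$. In particular, $E$ and $\V(\varphi)$ preserve $\F_0$. For $\alpha>0$ this last statement is trivial.

\section{The two particle densities and their joint spectrum}

Decompose $\F=\int^\oplus\F_\gamma\,\theta(d\gamma)$ with respect to $E$. The joint spectrum is \emph{simple} if $\dim\F_\gamma\le1$ a.e. Write $\|a\wedge b\|=(\|a\|^2\|b\|^2-|(a,b)|^2)^{1/2}$ and define
$$[\Phi,\Psi]=\int\|\Phi(\gamma)\wedge\Psi(\gamma)\|\,\theta(d\gamma).$$
This quantity is symmetric, is a seminorm in each variable, and is at most $\|\Phi\|\|\Psi\|$. By homogeneity it depends only on the measures $(\Phi,E(\cdot)\Phi)$, $(\Psi,E(\cdot)\Psi)$ and $(\Phi,E(\cdot)\Psi)$. So in any local model
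\begin{equation}\label{wedge}
[\Phi,\Psi]=\sum_{n\ge0}\iint\|\Phi_n(u;\xi)\wedge\Psi_n(u;\xi)\|\,du\,\tau(d\xi).
\end{equation}
A countable total set of vectors is total in almost every fibre. By Lemma \ref{dense}, the spectrum is therefore simple if and only if $[\Phi,\Psi]=0$ for all monomials $\Phi,\Psi$.

\subsection{Both statistics in arbitrary dimension}

\begin{lem}\label{adjoint}
For monomials $\Phi,\Psi$ and $f\in L^1\cap L^2(X)$,
$$[c^*(f)\Phi,\Psi]\le\int_X|f(w)|\,[\Phi,c(w)\Psi]\,dw .$$
\end{lem}

\begin{proof}
By \eqref{bound} we may assume that $f$ is supported in some $X_\Lambda$. Insert the first formula of \eqref{local} into \eqref{wedge} and apply the triangle inequality. By the symmetry or antisymmetry of $\Psi_n$, the $n$ terms have the same integral. Hence
$$[c^*(f)\Phi,\Psi]\le\sum_{n\ge1}n^{1/2}\iiint|f(w)|\,\|\Phi_{n-1}(u;\xi)\wedge\Psi_n(w,u;\xi)\|\,dw\,du\,\tau(d\xi).$$
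Now use the second formula of \eqref{local}.
\end{proof}

\begin{prop}\label{propA}
The joint spectrum is simple under the following condition.
\begin{itemize}
\item[\rm(A)] Either $\|\zeta\|_1<1$, or $\|\zeta\|_1=1$ and the set $\{\zeta\ne0\}$ has infinite measure.
\end{itemize}
\end{prop}

\begin{proof}
Let $Z_{(x,1)}$ be the function $\overline{\zeta(\cdot-x)}$ on the second sheet of $X$, and let $Z_{(x,2)}$ be the function $\sigma\zeta(\cdot-x)$ on the first sheet. Since $K_2\zeta=\kappa_1$, formula \eqref{fields} gives
\begin{equation}\label{vacuum}
\Omega_w=c^*(Z_w)\Omega+\alpha'\Omega,\qquad \alpha'=\alpha\big(1-{\textstyle\int}\zeta\big)\ge0 .
\end{equation}
Let $\Phi=c(f_1)\cdots c(f_m)\Omega$, and let $\Phi^{(j)}$ be this monomial with $c(f_j)$ omitted. By \eqref{vacuum} and \eqref{ccr},
\begin{equation}\label{recursion}
c(w)\Phi=c^*(Z_w)\Phi+\alpha'\Phi+\sum_{j=1}^m\sigma^j(f_j,Z_w)\Phi^{(j)} .
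\end{equation}

We prove that $[\Phi,\Psi]=0$ by induction on the sum of the degrees. Clearly $[\Omega,\Omega]=0$. Assume the claim when this sum is at most $n$, and fix monomials $\Phi,\Psi$ whose degrees add up to $n$. Put
$$p(w)=[c(w)\Phi,\Psi]+[\Phi,c(w)\Psi],\qquad q(f)=[c^*(f)\Phi,\Psi]+[\Phi,c^*(f)\Psi].$$
Then $p^*=\sup_wp(w)$ is finite, and $q$ is a seminorm on $L^1\cap L^2(X)$. By the induction hypothesis, only the first term on the right of \eqref{recursion} contributes to $p$. Together with Lemma \ref{adjoint}, this gives
\begin{equation}\label{pq}
p(w)\le q(Z_w),\qquad q(f)\le p^*\|f\|_1 .
\end{equation}
Thus $p^*\le\|\zeta\|_1p^*$, and $p^*=0$ if $\|\zeta\|_1<1$.

Suppose that $\|\zeta\|_1=1$. By (A), there are sets $B$ of arbitrarily large finite measure on which $|\zeta|\ge\delta$ for some $\delta=\delta(B)>0$. For $w=(x,i)$, let $g_w$ equal $|B|^{-1}Z_w/|Z_w|$ on $x+B$ in the sheet carrying $Z_w$, and zero elsewhere. With $t=\delta|B|$ we have $\|Z_w-tg_w\|_1=1-t$. So \eqref{pq} yields
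$$p(w)\le t\,q(g_w)+(1-t)p^*,\qquad\text{whence}\qquad p^*\le\sup_wq(g_w).$$
Since $[\Phi,\Psi]=0$, the constant term of $c^*(g_w)$ does not contribute to $q(g_w)$. By \eqref{bound}, $q(g_w)\le C\|\,|B|^{-1}\mathbf 1_B\|_\kappa$, where $C$ depends only on $\Phi$ and $\Psi$. Letting $|B|\to\infty$ and using \eqref{spread}, we again get $p^*=0$.

For every test function $f$ it follows that
$$[c(f)\Phi,\Psi]+[\Phi,c(f)\Psi]\le\int|f(w)|p(w)\,dw=0,$$
which completes the induction.
\end{proof}

\subsection{Fermionic case in dimensions one and two}

\begin{prop}\label{propB}
The joint spectrum is simple under the following condition.
\begin{itemize}
\item[\rm(B)] $\sigma=-1$, $d\le2$, and $\int|x|^2\big(|\kappa(x)|^2+|\eta(x)|^2\big)dx<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a ball $\Lambda$. In the local model, $\Omega$ is a field of vectors $\Omega(\xi)\in\F_\Lambda\otimes\K_\xi$. Where $\Omega(\xi)\ne0$, let $\omega_\xi$ be the normalized state that it induces on the operators in $\F_\Lambda$. It suffices to show that $\omega_\xi$ is pure for a.e.\ such $\xi$. Indeed, $\Omega(\xi)$ is then a product vector. So for fixed $\xi$, all values $\Phi_n(u;\xi)$ of monomials built from test functions in $X_\Lambda$ lie on one line. Thus \eqref{wedge} vanishes for these monomials, and $\Lambda$ is arbitrary.

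1. \emph{The state $\omega_\xi$ has a definite parity.} By Plancherel's theorem, $\int(|\kappa|^2+|\eta|^2)=\kappa(0)$. Hence \eqref{kernel} gives, for real $h\in C_0^\infty$,
$$\int\big(\langle\gamma_1,h\rangle-\langle\gamma_2,h\rangle\big)^2d\nu
=\iint(h(x)-h(y))^2\big(|\kappa|^2+|\eta|^2\big)(x-y)\,dx\,dy\le C\|\nabla h\|_2^2 .$$
Since $d\le2$, we can take $h=1$ on $\Lambda$ with $\|\nabla h\|_2$ arbitrarily small. So $Q_\Lambda$ is $\nu$-a.s.\ a function of $\xi$. The same then holds for the parity of the number of points in $X_\Lambda$.

2. \emph{The state $\omega_\xi$ is quasi-free.} Call an operator \emph{linear} if it has the form $a^*(h)+a(h')$ with $h,h'\in H\oplus H$. Call it a \emph{reflection} if, in addition, $h=h'$ is a unit vector. A reflection is unitary, and conjugation by it preserves linearity. If $\ell$ is linear and $U$ is a product of reflections, then $\ell U\Omega=U(U^*\ell U)\Omega$ is a multiple of $Ur\Omega$ for some reflection $r$. By induction, every vector $\ell_1\cdots\ell_m\Omega$ with linear $\ell_j$ is a multiple of $U\Omega$ for such a product $U$. If it is nonzero, its state therefore satisfies Wick's rule: the expectation of an even product of linear operators is the Pfaffian of the pair expectations. This property passes to nonzero norm limits.

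Let $\Delta=\Lambda'\setminus\Lambda$, where $\Lambda'$ is a larger ball, and use \eqref{split} for $\Delta$. Identify $\K_\Delta$ with the range of the projection $P$ onto the vectors with no points in $X_\Delta$. This projection is the strong limit of $\prod_{j\le N}c(e_j)c^*(e_j)$, where $(e_j)$ is an orthonormal basis of $L^2(X_\Delta)$. Let $\Omega_n^\Delta(u)\in\K_\Delta$, $u\in X_\Delta^n$, be the components of $\Omega$. By Lebesgue's differentiation theorem, for a.e.\ $u$,
$$\sqrt{n!}\,\Omega^\Delta_n(u)=\lim Pc(g_n)\cdots c(g_1)\Omega,$$
where $g_j$ is the normalized indicator of a shrinking cube about $u_j$. So the state of $\Omega_n^\Delta(u)$ satisfies Wick's rule whenever this vector is nonzero.

Let $A$ be an even product of fields over $X_\Lambda$. It commutes with the fields over $X_\Delta$. Hence its expectation in the state of $\Omega_n^\Delta(u)$ is the conditional $\nu$-expectation of $\omega_\xi(A)$ given $\xi\cap X_\Delta=u$. As $\Lambda'\uparrow\R^d$, this bounded martingale converges a.s.\ to $\omega_\xi(A)$. Applying this to countably many $A$, we find that $\omega_\xi$ satisfies Wick's rule a.s. Its odd moments vanish by step 1.

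3. \emph{The state $\omega_\xi$ is pure.} Now let $(e_j)$ be an orthonormal basis of $L^2(X_\Lambda)$. Put $m_{2j-1}=c(e_j)+c^*(e_j)$ and $m_{2j}=i(c(e_j)-c^*(e_j))$. Write $\omega_\xi(m_jm_l)=\delta_{jl}+iM_{jl}$; then $M$ is a real antisymmetric contraction. Up to phases, $m_1\cdots m_{2N}$ converges strongly to the parity operator of $\F_\Lambda$. Steps 1 and 2 give
$$\det(M_{jl})_{j,l\le2N}=|\omega_\xi(m_1\cdots m_{2N})|^2\to1 .$$
By Hadamard's inequality, every row of $M$ has norm one. Since $M$ is a contraction, $M^2=-1$. A quasi-free state with $M^2=-1$ is a Fock state, and hence is pure \cite{Ar}.
\end{proof}

\subsection{The chaos decomposition and the currents}

To obtain a cyclic vector, we use the condition
\begin{equation}\label{exp}
\int e^{\delta|\lambda|}\hat k(\lambda)\,d\lambda<\infty\qquad\text{for some }\delta>0 .
\end{equation}
Under \eqref{exp}, condition (A) just says that $\|\zeta\|_1\le1$, because $\zeta$ is then real analytic and not identically zero.

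\begin{lem}\label{support}
Under \eqref{exp}, $(\Phi,E(\cdot)\Phi)\ll\nu$ for every $\Phi\in\F_0$.
\end{lem}

\begin{proof}
The vectors with this property form a closed subspace $\mathcal N$. In the local model for a ball $\Lambda$, $\Phi\in\mathcal N$ means that, for all $n$, $\Phi_n=0$ a.e.\ on $\{\Omega_n=0\}$.

By \eqref{exp}, $x\mapsto\Omega_{(x,1)}$ is a real analytic map into $\F$. A power series that converges absolutely in the norm of a direct integral converges absolutely in almost every fibre. Cover $\Lambda$ by countably many domains of convergence and use \eqref{local}. For a.e.\ $(u;\xi)$, the function $x\mapsto\Omega_n((x,1),u;\xi)$ then agrees a.e.\ on $\Lambda$ with a real analytic function. So it is either zero a.e.\ or nonzero a.e.

Let $\Phi\in\mathcal N$ be finite, and let $f,g$ be test functions on the first sheet of $X_\Lambda$. Then
$$(c^*(f)c(g)\Phi)_n(u;\xi)=\sum_{j=1}^nf(u_j)\int\bar g(w)\Phi_n(u_1,\dots,u_{j-1},w,u_{j+1},\dots,u_n;\xi)\,dw .$$
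By the alternative just proved and Fubini's theorem, each term vanishes a.e.\ on $\{\Omega_n=0\}$. Thus $\mathcal N$ contains all the vectors \eqref{neutral}, and Lemma \ref{dense} applies.
\end{proof}

\begin{thm}\label{main}
Let $\hat k$ satisfy \eqref{standing} and either {\rm(A)} or {\rm(B)}. Then the densities $\rho_1(f)$, $\rho_2(f)$ have simple joint spectrum in $\F$. If \eqref{exp} also holds, there is a unique unitary operator
$$I:\F_0\to L^2(\Gamma\times\Gamma,\nu)$$
such that $I\Omega=1$ and $I\rho_i(f)I^{-1}$ is multiplication by $\langle\gamma_i,f\rangle$, for $i=1,2$ and all $f$. It maps $\HH$ onto the functions of $\gamma_1$, and so extends \eqref{old}.
\end{thm}

\begin{proof}
The first assertion is Propositions \ref{propA} and \ref{propB}. For a simple spectrum, the cyclic subspace of $\Omega$ consists of all vectors whose spectral measures are absolutely continuous with respect to $\nu$. By Lemma \ref{support}, it contains $\F_0$. It is contained in $\F_0$ because $E$ preserves $\F_0$. Hence the isometry $F\mapsto F\Omega$ maps $L^2(\nu)$ onto $\F_0$, and $I$ is its inverse. Uniqueness follows from cyclicity.
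\end{proof}

For the ideal Bose gas, either $z<1$ and $\alpha=0$, or $d\ge3$, $z=1$ and $\alpha^2\ge0$ is the density of the condensate, whose phase we fix to be zero \cite[Section 5.2.5]{BR}. Call $\nu$ \emph{charge rigid} if, for every ball $\Lambda$, $Q_\Lambda$ is $\nu$-a.s.\ a function of the configuration outside $X_\Lambda$.

\begin{cor}\label{idealcor}
All conclusions of Theorem \ref{main} hold for every ideal Bose gas, and for the ideal Fermi gas if $z\le1$ or $d\le2$. In these cases $\nu$ is charge rigid if and only if there is no condensate.
\end{cor}

\begin{proof}
For \eqref{ideal}, condition \eqref{exp} holds and $\|\zeta\|_1=\sqrt z$. For fermions, $\kappa$ and $\eta$ are Schwartz functions. This proves the first sentence.

Let $\alpha=0$. The operator $W_1$ in \eqref{charge} commutes with functions of $\xi$, and the fibres $\K_\xi$ are one-dimensional. So $W_1$ is a function of $\xi$. Since $e^{iQ}\Omega=\Omega$, it determines $e^{iQ_\Lambda}$, and hence the integer $Q_\Lambda$, $\nu$-a.s.

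If $\alpha>0$, then $\Omega$ is cyclic for $E$ in all of $\F$. Thus $\Omega_n(u;\xi)\ne0$ a.e.\ for every $n$. Given $\xi$, every value of $Q_\Lambda$ then has positive probability.
\end{proof}

\begin{thm}\label{currents}
Let $\varphi$ be a compactly supported diffeomorphism of $\R^d$.

{\rm(i)} For every $\hat k$ satisfying \eqref{standing} and every $\varphi\ne\mathrm{id}$, we have $\V(\varphi)\Omega\in\F_0\setminus\HH$.

{\rm(ii)} Under all the assumptions of Theorem \ref{main}, $\nu$ is quasi-invariant under $\varphi$, and
$$\big(I\V(\varphi)I^{-1}F\big)(\gamma)=\chi_\varphi(\gamma)\Big(\frac{d\nu(\varphi\gamma)}{d\nu(\gamma)}\Big)^{1/2}F(\varphi\gamma),\qquad|\chi_\varphi|=1 .$$

{\rm(iii)} If, in addition, $\sigma=1$ and $\zeta\ge0$, as for the ideal Bose gas, then $\chi_\varphi=1$.
\end{thm}

\begin{proof}
(i) Suppose that $\V(\varphi)\Omega=G(\gamma_1)\Omega$, with $G$ finite everywhere. The bounded operator $\mathbf 1_{\{|G|\le n\}}(\V(\varphi)-G)$ annihilates $\Omega$ and commutes with the second field (for bosons, with its Weyl operators). By Lemma \ref{dense} it is zero for every $n$. So $\V(\varphi)=G$ commutes with $E$. On the one-particle subspace of $\F_\Lambda$, this forces $\varphi=\mathrm{id}$.

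(ii) Put $G=I\V(\varphi)\Omega$. By \eqref{cov}, $I\V(\varphi)I^{-1}F=G\cdot F(\varphi\,\cdot)$. Unitarity gives $\nu(\varphi A)=\int_A|G|^2d\nu$ for all Borel sets $A$. Surjectivity gives $G\ne0$ a.e. Take $\chi_\varphi=G/|G|$.

(iii) Define
$$[\Phi,\Psi]_+=\int\big(\|\Phi(\gamma)\|\|\Psi(\gamma)\|-\operatorname{Re}(\Phi(\gamma),\Psi(\gamma))\big)\,\theta(d\gamma).$$
This quantity is symmetric, lies between $0$ and $2\|\Phi\|\|\Psi\|$, and vanishes for $\Phi=\Psi$. It is subadditive and positively homogeneous in each variable. As $\sigma=1$, Lemma \ref{adjoint} holds for it when $f\ge0$.

Consider only monomials with nonnegative test functions. All coefficients in \eqref{recursion} are then nonnegative, and so are the functions $Z_w$, $g_w$ and $Z_w-tg_w$. The proof of Proposition \ref{propA} therefore gives $[\Phi,\Psi]_+=0$ for these monomials.

Apply this to the components with $n=0$ in a local model. For a.e.\ $\xi$, the integrals of the functions $\Omega_n(\cdot\,;\xi)$ over products of dyadic cubes all lie on one closed ray in $\K_\xi$. By Lebesgue's differentiation theorem, so does $\Omega_n(u;\xi)$ for a.e.\ $u$. The components of $\V(\varphi)\Omega$ then lie on the same ray, so $G\ge0$.
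\end{proof}

\begin{rem}
For the condensed ideal Bose gas, the field itself acts on $L^2(\nu)$. The last proof shows that $I\Omega_w\ge0$; write $I\Omega_w=r(w,\cdot)^{1/2}$. By \eqref{local}, $r$ is the Papangelou intensity of $\nu$, and for test functions $f$ and bounded $F$,
$$\big(Ic(f)I^{-1}F\big)(\gamma)=\int_X\bar f(w)\,r(w,\gamma)^{1/2}F(\gamma\cup\{w\})\,dw .$$
The Poisson chaos decomposition gives the same formula with constant $r$.
\end{rem}

\subsection{Bosonic case: the constant one is optimal}

\begin{thm}\label{sharp}
Let $\sigma=1$, $\alpha=0$, $d\ge1$ and $\eps>0$. There is an (unbounded) function $\hat k$ satisfying \eqref{standing}, \eqref{exp} and $\|\zeta\|_1<1+\eps$, for which $\Omega$ is not cyclic in $\F_0$ for the two densities. In particular, their joint spectrum is not simple.
\end{thm}

\begin{proof}
The last sentence follows from the preceding one by Lemma \ref{support}.

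1. \emph{The momentum distribution.} For a symbol $m$, let $\|m\|_A$ be the $L^1$-norm of its kernel. This norm is invariant under translations and dilations of $m$. The function $m_0(\lambda)=\exp(-|\lambda|^{1/2}-|\lambda|^2)$ is the characteristic function of a probability density, so $\|m_0\|_A=1$.

Fix an even smooth function $b$, supported in the unit ball, with $0\le b\le1$ and $b=1$ near $0$. Fix a small vector $e\ne0$ and put $\lambda_{\pm j}=\pm4^{-j}e$ for $j\ge1$. For parameters $0<\delta_j=\delta_{-j}<|\lambda_j|/2$ and $0<t_j=t_{-j}<1$, set
$$m=m_0+(1-m_0)\sum_{j\ne0}t_j\,b\Big(\frac{\cdot-\lambda_j}{\delta_j}\Big),\qquad \hat k=\frac{m^2}{1-m^2}.$$
The bumps have disjoint supports. So $0<m<1$ away from the origin, and $m$ is the symbol of $\zeta$.

Write $\hat k=\sum_{j\in\mathbb Z}\hat k_j$, where $\hat k_0=m_0^2/(1-m_0^2)\in L^1$ and, for $j\ne0$, $\hat k_j\ge0$ is supported on the $j$th bump. The integral of $\hat k_j$ increases continuously from $0$ to $\infty$ with $t_j$. Whatever $\delta_j$ is, choose $t_j$ so that $(2\pi)^{-d}\int\hat k_j=4^{-|j|}$. Then $\hat k$ is even and satisfies \eqref{standing} and \eqref{exp}.

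As $m_0$ is smooth near $\lambda_j$,
$$\big\|\big(1-m_0(\lambda_j+\delta_j\,\cdot)\big)b\big\|_A\to(1-m_0(\lambda_j))\|b\|_A\qquad\text{as }\delta_j\to0.$$
If $e$, and then all $\delta_j$, are small enough, we get
$$\|\zeta\|_1\le1+2\|b\|_A\sum_{j\ne0}(1-m_0(\lambda_j))<1+\eps.$$

2. \emph{What the particles reveal.} Let $G_j$, $j\in\mathbb Z$, be independent stationary circular complex Gaussian fields, whose covariances are the kernels of the $\hat k_j$. Put $G=\sum_jG_j$. On each bounded region, the vacuum state of $\psi_1$ is the average of the coherent states with amplitude $G$, since the two states agree on Weyl operators. In particular, we may take $\gamma_1$ to be Poisson with intensity $|G|^2$, given $G$. Put $\xi_j=G_j(0)$ and
$$s_j=4^j\big(|\xi_j|^2-|\xi_{-j}|^2\big),\qquad j\ge1.$$
The $s_j$ are independent, with density $\frac12e^{-|s|}$. For $j\ne0$,
\begin{equation}\label{line}
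\EE|G_j(x)-\xi_je^{i\lambda_j\cdot x}|^2\le4^{-|j|}\delta_j^2|x|^2 .
\end{equation}

For $j\ge1$ let $B_j=[L_j,2L_j]^d$, where $L_j\ge4^j$ and $L_{j+1}>2L_j$. Define
$$f_j(x)=\frac{2^j}{|B_j|}\mathbf 1_{B_j}(x)e^{i\lambda_j\cdot x},\qquad
T_j^\pm=\frac1{|B_j|}\sum_{x\in\gamma_1\cap(-B_j)}e^{-i(\lambda_j\pm\lambda_{j+1})\cdot x}.$$
We claim that $L_1,\delta_1,L_2,\delta_2,\dots$ can be chosen, in this order, so that the following approximations hold with any accuracy prescribed in advance for each $j$:
\begin{equation}\label{approx}
\begin{gathered}
(f_j,G)\approx2^j\xi_j,\qquad(\bar f_j,G)\approx2^j\xi_{-j}\qquad\text{in }L^2,\\
T_j^-\approx\xi_j\bar\xi_{j+1}+\xi_{-j-1}\bar\xi_{-j},\qquad T_j^+\approx\xi_j\bar\xi_{-j-1}+\xi_{j+1}\bar\xi_{-j}\qquad\text{in }L^1 .
\end{gathered}
\end{equation}

At stage $j$, first replace $G$ by $G'+G''$, where
$$G'=\sum_{|l|<j}G_l,\qquad G''(x)=\sum_{|l|\ge j}\xi_le^{i\lambda_l\cdot x}.$$
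The joint law of $G'$ and $(\xi_l)_{|l|\ge j}$ does not depend on the parameters still to be chosen. The fields $G'$, $G'\overline{G''}$ and $|G'|^2-\EE|G'|^2$ are centred and stationary, with covariances tending to zero at infinity. So their averages against a plane wave over large cubes tend to zero in $L^2$. Both $G''$ and $|G''|^2$ are trigonometric series that converge absolutely in mean. Their coefficients at the frequencies $\lambda_{\pm j}$ and $\lambda_j\mp\lambda_{j+1}$, respectively, give the right-hand sides in \eqref{approx}. The Poisson fluctuation of $T_j^\pm$ has variance $\kappa(0)/|B_j|$, and $\kappa(0)$ does not depend on our choices. So we take $L_j$ large. Then we require all $\delta_l$ with $l\ge j$ to be so small that, by \eqref{line}, the replacement of $G$ has a negligible effect on $\pm B_j$. This proves the claim.

For the right-hand sides in \eqref{approx}, expanding the squares gives $|T_j^-|^2-|T_j^+|^2=4^{-2j-1}s_js_{j+1}$. Put
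$$F_n=\prod_{j=1}^{n-1}\sgn\big(|T_j^-|^2-|T_j^+|^2\big),\qquad \tilde s_j=|(f_j,G)|^2-|(\bar f_j,G)|^2 .$$
We can arrange that $F_n=\sgn(s_1s_n)$ for all $n\ge2$ outside an event of arbitrarily small probability. Since Gaussian moments are comparable, we can also make $\sup_j\EE|\tilde s_j-s_j|^4$ arbitrarily small. As $\EE|s_1s_n|=1$, we may assume that
\begin{equation}\label{lro}
\EE[\tilde s_1F_n\tilde s_n]\ge\tfrac12,\qquad \|K_1f_n\|^2=\EE|(f_n,G)|^2\le2\qquad(n\ge2).
\end{equation}

3. \emph{A vector outside the cyclic subspace.} Let
$$S_j=\psi_1^*(f_j)\psi_1(f_j)-\psi_1^*(\bar f_j)\psi_1(\bar f_j).$$
The vectors $S_j\Omega$ lie in $\F_0$. Their norms are bounded by a constant $C$, by \eqref{lro} and $\|f_j\|_2\le1$. The operators $S_1$, $F_n$, $S_n$ belong to disjoint regions, and a coherent state factorizes over disjoint regions. Hence
$$(S_1\Omega,F_nS_n\Omega)=\EE[\tilde s_1F_n\tilde s_n]\ge\tfrac12 .$$

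Let $\Theta$ be complex conjugation in $\F$. Since $\hat k$ is even, $\Theta c(f)\Theta=c(\bar f)$. So $\Theta$ fixes $\Omega$, commutes with $E$, and satisfies $\Theta S_n\Theta=-S_n$. Let $F$ be a bounded real function of the configuration in a bounded part of $X$. For large $n$, the operator $FF_n$ commutes with $S_n$, so $(\Omega,FF_nS_n\Omega)$ is real. Applying $\Theta$ shows that it is also purely imaginary. Thus $(F\Omega,F_nS_n\Omega)=0$ for large $n$, and by linearity the same holds for complex $F$. Consequently,
$$\tfrac12\le|(S_1\Omega-F\Omega,F_nS_n\Omega)|\le C\|S_1\Omega-F\Omega\| .$$
The vectors $F\Omega$ are dense in the cyclic subspace of $\Omega$, so that subspace does not contain $S_1\Omega$.
\end{proof}

\end{document}
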